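\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title{Reed-Solomon codes at the cut-set bound:\\ Repair by one interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A storage system that uses an $(n,k)$ MDS code over $\ff_{q^l}$ can rebuild a lost node from $d$ other nodes only by downloading at least $dl/(d+1-k)$ symbols of $\ff_q$. This is the cut-set bound. Tamo, Ye, and Barg (2017) proved that Reed-Solomon codes can attain it with $l=\exp((1+o(1))n\log n)$. They also proved that every scalar linear MDS code attaining it by linear repair, with $d>k$, has $l\ge\exp((1+o(1))k\log k)$.

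We give short, self-contained proofs of both statements. In our repair scheme the $d$ helpers send values of one polynomial of degree less than $d$. The lost symbol is read off from the values of this polynomial at conjugates of the lost evaluation point. The scheme needs no dual code, no trace map, and no construction of repair subspaces. The lower bound comes from a dimension count for the kernels of the helpers' maps.
\end{abstract}

\section{Introduction}

\subsection{Node repair and the cut-set bound}
Large storage systems guard against failures by encoding their data and placing each coordinate of the codeword on a separate node. With an $(n,k)$ maximum distance separable (MDS) code, any $k$ nodes determine the codeword. A lost node can therefore be rebuilt by reading $k$ others in full, but this moves $k$ times as much data as was lost. Dimakis et al.\ \cite{Dimakis} found that it can be cheaper to ask more nodes for less data each.

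Throughout, $F=\ff_q$ and $E=\ff_{q^l}$. A \emph{scalar linear} code is an $E$-subspace $\cC\subseteq E^n$. Each node holds $l$ symbols of $F$, and $l$ is called the \emph{sub-packetization}. We write $[n]=\{1,\dots,n\}$, fix integers $1\le k<d<n$, and put
$$s:=d+1-k\ge2.$$

\begin{definition}[Linear repair]
Let $i\in[n]$ and let $\cR\subseteq[n]\setminus\{i\}$ be a set of $d$ \emph{helper nodes}. A linear repair scheme for node $i$ from $\cR$ consists of $F$-linear maps $\varphi_j:E\to F^{b_j}$, $j\in\cR$, such that for $c\in\cC$ the symbol $c_i$ is an $F$-linear function of $(\varphi_j(c_j))_{j\in\cR}$. The maps may depend on $i$ and $\cR$. The \emph{bandwidth} of the scheme is $\sum_{j\in\cR}b_j$.
\end{definition}

By the cut-set bound \cite{Dimakis}, the bandwidth is never less than $dl/s$.

\begin{definition}[Optimal repair]
The code $\cC$ has \emph{optimal repair} if every node can be repaired from every set of $d$ other nodes by a linear scheme of bandwidth $dl/s$.
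\end{definition}

\subsection{Earlier work on the repair of scalar MDS codes}
Repair of scalar codes over a subfield was proposed by Shanmugam et al.\ \cite{Shanmugam}. Guruswami and Wootters \cite{GW} described all linear repair schemes in terms of dual codewords and traces. Using this description, Tamo, Ye, and Barg \cite{TYB,TYB19} found the first Reed-Solomon (RS) codes with optimal repair. Their evaluation points $\alpha_1,\dots,\alpha_n$ have distinct prime degrees, all congruent to $1$ modulo $s$. The main step of their proof is to find, for each $i$, a subspace $S_i$ over the field $F(\alpha_j:j\ne i)$ such that
\begin{equation}\label{eq:split}
E=S_i\oplus\alpha_iS_i\oplus\dots\oplus\alpha_i^{s-1}S_i.
\end{equation}
They write down a basis of $S_i$ and verify \eqref{eq:split} by induction.

Qiu, Fang, Xia, and Fu \cite{Qiu} obtained \eqref{eq:split} without the congruence condition, by rearranging a basis along the steps of the Euclidean algorithm. The shortest earlier existence proof that we know is due to Li \cite[Sec.~III]{Li}. It quotes two results: a theorem of Aggarwal and Ram on splitting subspaces \cite{AR}, which supplies \eqref{eq:split}, and the characterization of \cite{GW}, which turns \eqref{eq:split} into a repair scheme.

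In the other direction, \cite{TYB} bounds $l$ from below for every scalar linear MDS code with optimal repair. That proof also starts from \cite{GW}, and it brings an $l\times s$ matrix describing the dual codewords to block-diagonal form by an inductive row reduction. For RS codes with $k\ge3$, stronger bounds were proved by Li \cite{Li} and by Fang, Qiu, Xia, and Fu \cite{Fang}, using cross-ratios of the evaluation points. In a wide range of parameters that includes $d=n-1$, they show that the least $l$ for an RS code is $s$ times the least product of $n$ pairwise coprime integers that are all at least $s$. These arguments are specific to RS codes.

\subsection{Our results}
We reprove the main theorem of \cite{TYB} in full. The bounds themselves are known, and our contribution is the proofs.

\begin{enumerate}
\item \textbf{Repair by interpolation.} We split an RS codeword into $s$ codewords over a subfield. To the $t$-th of them we apply the $t$-th power of an automorphism that fixes the helpers' points and moves the lost point. The $s$ lost values now sit at $s$ different points, so a single polynomial of degree less than $d$ can carry all of them.

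\item \textbf{A lower bound from kernels.} We consider the syndromes of the words on which all helpers send zero. A dimension count shows that they form a product of $s$ subspaces of $E$. The restrictions on the parity-check matrix can then be read off coordinate by coordinate.

\item \textbf{Main result.} Let $p_j$ denote the $j$-th prime.

\begin{theorem}\label{thm:main}
Let $q$ be a prime power, $1\le k<d<n$, and $s=d+1-k$. Let $l_{\rm MDS}$ be the least $l$ for which some $(n,k)$ scalar linear MDS code over $\ff_{q^l}$ has optimal repair, and define $l_{\rm RS}$ in the same way for RS codes. For any pairwise coprime integers $m_1,\dots,m_n\ge s$,
\begin{equation}\label{eq:finite}
\prod_{j=1}^{k-1}p_j\le l_{\rm MDS}\le l_{\rm RS}\le s\prod_{i=1}^n m_i.
\end{equation}
In particular, the $m_i$ may be the first $n$ primes congruent to $1$ modulo $s$. As $n,k\to\infty$, uniformly in $s$ and $q$,
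\begin{equation}\label{eq:asym}
e^{(1+o(1))k\log k}\le l_{\rm MDS}\le l_{\rm RS}\le e^{(1+o(1))n\log n}.
\end{equation}
\end{theorem}

This contains \cite[Theorem~2]{TYB}. The upper bound is stated in the more general form of \cite{Qiu,Li,Fang}, which costs our proof nothing extra.

\item \textbf{Discussion: What is removed and what is borrowed.} Table~\ref{tab} compares the proofs. Our proof of \eqref{eq:finite} uses only interpolation, linear algebra, and the subfield structure of finite fields.

\begin{table}[ht]
\caption{Ingredients of the proofs}\label{tab}
\centering
\begin{tabular}{|l|c|l|}
\hline
Proof & Uses dual codewords as in \cite{GW} & Main step\\ \hline
\multicolumn{3}{c}{Upper bound}\\ \hline
\cite{TYB} & Yes & \eqref{eq:split}, by an explicit basis and induction\\
\cite{Qiu,Fang} & Yes & \eqref{eq:split}, by a Euclidean basis transformation\\
\cite{Li} & Yes & \eqref{eq:split}, quoted from \cite{AR}\\
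This paper & No & Interpolation of one polynomial\\ \hline
\multicolumn{3}{c}{Lower bound}\\ \hline
\cite{TYB} & Yes & Rank lemma and inductive row reduction\\
\cite{Li,Fang} (sharper, RS only) & Yes & Dimension count and cross-ratio fields\\
This paper & No & Dimension count\\ \hline
\end{tabular}
\end{table}

The codes we use are those of \cite{TYB}, with the freer choice of degrees from \cite{Qiu,Li,Fang}; only the repair scheme is different. It resembles the repair of the array codes of Ye and Barg \cite{YB}, which adds up $s$ codewords whose evaluation points differ only at the failed node. Merging several polynomials into one of higher degree is familiar from fractional decoding \cite{Frac} and cross-subspace alignment \cite{JSJ}. Conjugating a message polynomial that is evaluated on a subfield is a known device in list decoding \cite{GX}. What we have not seen before is the use of conjugation to give a scalar code the $s$ distinct points that \cite{YB} builds into an array code.

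The plan of the lower bound is that of \cite{TYB}: ratios of parity-check entries stabilize certain subspaces, and this forces distinct primes to divide $l$. The first step is a form of interference alignment \cite{Shah}, and it is this step that we shorten. Our identity \eqref{eq:product} is the counterpart, for kernels and arbitrary MDS codes, of the decompositions of spaces of dual codewords in \cite{TYB,Li,Fang}.
\end{enumerate}

\subsection{Organization of the paper}
Sec.~\ref{sec:example} fixes notation and shows the repair scheme on a code of length four. The upper bounds of Theorem~\ref{thm:main} are proved in Sec.~\ref{sec:upper}, and the lower bounds in Sec.~\ref{sec:lower}.

\section{A simple example}\label{sec:example}

\begin{definition}
For a set $\Omega=\{\alpha_1,\dots,\alpha_n\}$ of $n$ distinct elements of $E$, the Reed-Solomon code of dimension $k$ is the MDS code
$$\mathrm{RS}_E(n,k,\Omega)=\{(f(\alpha_1),\dots,f(\alpha_n)): f\in E[x],\ \deg f<k\}.$$
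\end{definition}

We use two textbook facts \cite[Ch.~2]{LN}. First, the degrees over $F$ of the elements of $\ff_{q^N}$ are exactly the divisors of $N$. Second, if $\alpha$ has degree $m$ over $F$, then
\begin{equation}\label{eq:degree}
\alpha\in\ff_{q^a}\iff\alpha^{q^a}=\alpha\iff m\mid a.
\end{equation}
For an automorphism $\tau$ of a field $L$ and $f\in L[x]$, let $f^\tau$ be obtained by applying $\tau$ to the coefficients of $f$. Then
\begin{equation}\label{eq:conj}
f^\tau(\tau(a))=\tau(f(a))\quad\text{for all }a\in L.
\end{equation}

The following example repairs one node of a small code. It is not needed for the proofs, but it shows the whole idea.

\begin{example}
Let $F=\ff_3$, $L=\ff_9=F(\theta)$ with $\theta^2=-1$, and $E=\ff_{81}=L(\beta)$. Take $k=2$, $d=3$, and $\Omega=\{\theta,0,1,2\}$, and suppose that the node at $\theta$ fails. The automorphism $\sigma(a)=a^3$ of $L$ fixes $0,1,2$ and sends $\theta$ to $-\theta$. Write the message polynomial as $f=f_0+\beta f_1$ with $f_0,f_1\in L[x]$, and put
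$$g(x)=(x+\theta)f_0(x)+(x-\theta)f_1^\sigma(x).$$
The helper at $a\in\{0,1,2\}$ knows $f_0(a)$ and $f_1^\sigma(a)=f_1(a)^3$, so it can send $g(a)$. These three values determine $g$, since $\deg g\le2$. Now
$$g(\theta)=2\theta f_0(\theta),\qquad g(-\theta)=-2\theta f_1(\theta)^3$$
reveal both halves of $f(\theta)$. The download is three elements of $L$, or $6=dl/s$ symbols of $F$.
\end{example}

\section{Optimal repair of RS codes by interpolation}\label{sec:upper}

Let $m_1,\dots,m_n\ge s$ be pairwise coprime, and put
$$N=m_1m_2\cdots m_n,\qquad L=\ff_{q^N},\qquad E=\ff_{q^{sN}},$$
so that $l=sN$. For each $i$ choose $\alpha_i\in L$ of degree $m_i$ over $F$. These elements are distinct because their degrees are. Let $\Omega=\{\alpha_1,\dots,\alpha_n\}$.

\begin{theorem}\label{thm:upper}
The code $\mathrm{RS}_E(n,k,\Omega)$ has optimal repair.
\end{theorem}

\begin{IEEEproof}
Fix a basis $\beta_0,\dots,\beta_{s-1}$ of $E$ over $L$, and write the message polynomial as $f=\sum_t\beta_tf_t$ with $f_t\in L[x]$ of degree less than $k$. Since $\alpha_j\in L$, the coordinates of $c_j=f(\alpha_j)$ in this basis are $f_0(\alpha_j),\dots,f_{s-1}(\alpha_j)$.

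Suppose that node $i$ fails, and let $\sigma$ be the automorphism $a\mapsto a^{q^{N/m_i}}$ of $L$. By \eqref{eq:degree}, $\sigma$ fixes $\alpha_j$ for every $j\ne i$. Since $m_i$ is coprime to $N/m_i$, \eqref{eq:degree} also shows that $\sigma^t$ fixes $\alpha_i$ only if $m_i\mid t$. As $m_i\ge s$, the points
$$\omega_t=\sigma^t(\alpha_i),\qquad t=0,\dots,s-1,$$
are therefore distinct. Let $\lambda_t(x)=\prod_{u\ne t}(x-\omega_u)/(\omega_t-\omega_u)$ be their Lagrange polynomials, and define
$$g(x)=\sum_{t=0}^{s-1}\lambda_t(x)\,f_t^{\sigma^t}(x)\in L[x].$$
Then $\deg g\le(s-1)+(k-1)=d-1$, and \eqref{eq:conj} gives
\begin{align}
g(\alpha_j)&=\sum_{t=0}^{s-1}\lambda_t(\alpha_j)\,\sigma^t\big(f_t(\alpha_j)\big),&&j\ne i,\label{eq:send}\\
g(\omega_t)&=\sigma^t\big(f_t(\alpha_i)\big),&&t=0,\dots,s-1.\label{eq:read}
\end{align}

By \eqref{eq:send}, $g(\alpha_j)$ is an $F$-linear function of $c_j$. Helper $j$ sends this element of $L$, which amounts to $N=l/s$ symbols of $F$. The values from any $d$ helpers determine $g$ by interpolation, and then \eqref{eq:read} yields
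$$c_i=\sum_{t=0}^{s-1}\beta_t\,\sigma^{-t}\big(g(\omega_t)\big).$$
Every step is $F$-linear, and the bandwidth is $dl/s$.
\end{IEEEproof}

This proves the upper bound in \eqref{eq:finite}. Distinct primes congruent to $1$ modulo $s$ are pairwise coprime and exceed $s$, so the codes of \cite{TYB} are a special case. The next proposition gives the upper bound in \eqref{eq:asym}.

\begin{proposition}
The $m_i$ can be chosen so that $\log l\le n\log n+O(n\log\log n)$, with an absolute implied constant.
\end{proposition}

\begin{IEEEproof}
Take $m_i=p_{s+i}>s$. Since $s<n$, we have $l\le n\,p_{2n}^{\,n}$, and $p_{2n}=O(n\log n)$ by Chebyshev's estimate \cite[Theorem~9]{HW}.
\end{IEEEproof}

\begin{remark}
Although we did not need \eqref{eq:split}, the same idea proves it. The set $S_i=\{\sum_t\beta_t\sigma^{-t}(a):a\in L\}$ has $|L|$ elements and is a subspace over the fixed field of $\sigma$, which contains $F(\alpha_j:j\ne i)$. Suppose that $\sum_{u=0}^{s-1}\alpha_i^u\sum_t\beta_t\sigma^{-t}(a_u)=0$. Applying $\sigma^t$ to the coefficient of $\beta_t$ gives $\sum_ua_u\omega_t^u=0$ for all $t$. A polynomial of degree less than $s$ with $s$ roots is zero, so all $a_u$ vanish. Thus the sum in \eqref{eq:split} is direct, and it has $|L|^s=|E|$ elements.
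\end{remark}

\section{A lower bound for all scalar linear MDS codes}\label{sec:lower}

In this section $E=\ff_{q^l}$ is arbitrary, and dimensions of subspaces are taken over $F$.

\begin{theorem}\label{thm:lower}
If an $(n,k)$ scalar linear MDS code $\cC$ over $E$ has optimal repair, then $l$ has at least $k-1$ distinct prime divisors. In particular, $l\ge\prod_{j=1}^{k-1}p_j$.
\end{theorem}

Since $p_j\ge j+1$, this product is at least $k!\ge(k/e)^k$. Theorem~\ref{thm:lower} therefore gives the lower bounds in \eqref{eq:finite} and \eqref{eq:asym}, and completes the proof of Theorem~\ref{thm:main}.

\begin{IEEEproof}
We may assume that $k\ge2$, so that $d>s$. Keeping only the first $d+1$ coordinates preserves the hypotheses, so we may also assume that $n=d+1=k+s$.

Let $H=[M\,|\,I_s]=(h_{u,j})$ be a parity-check matrix of $\cC$, with columns $h_1,\dots,h_n\in E^s$. By the MDS property, any $s$ columns are linearly independent over $E$. Hence $M$ has no zero entry, since a column of $M$ with a zero entry would lie in the span of $s-1$ columns of $I_s$. For $j\in[k]$ put
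$$\rho_j=h_{2,j}/h_{1,j},\qquad\gamma_j=\rho_j/\rho_k.$$

\begin{claim}
For every $i\in[k-1]$ there is a field $E_i$ with $F\subseteq E_i\subseteq E$ such that, for $j\in[k-1]$, we have $\gamma_j\in E_i$ if and only if $j\ne i$.
\end{claim}

Assume the claim for the moment. Let $e_i=[E_i:F]$, and let $\delta_j$ be the degree of $\gamma_j$ over $F$, which divides $l$. By \eqref{eq:degree}, $\delta_j\mid e_i$ if and only if $j\ne i$. For each $i\in[k-1]$ we can thus choose a prime power $Q_i$ that divides $\delta_i$ but not $e_i$. If $Q_i\mid Q_j$ for some $j\ne i$, then $Q_i\mid\delta_j\mid e_i$, a contradiction. So $Q_1,\dots,Q_{k-1}$ are powers of different primes. They all divide $l$, which proves the theorem.

\textbf{Proof of the claim:} Take a scheme of bandwidth $dl/s$ that repairs node $i$ from the other $d$ nodes. Put $K_j=\ker\varphi_j$ for $j\ne i$, and consider the $F$-subspace
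$$W=\sum_{j\ne i}K_jh_j\subseteq E^s.$$
Suppose that $xh_i=\sum_{j\ne i}c_jh_j$ with $x\in E$ and $c_j\in K_j$. Setting $c_i=-x$ gives a codeword on which every helper sends zero, so $x=0$. Thus
\begin{equation}\label{eq:miss}
\{x\in E:xh_i\in W\}=\{0\}.
\end{equation}
In particular $\dim W\le sl-l=s\kappa$, where $\kappa:=l-l/s$.

Any $s$ of the spaces $K_jh_j$ form a direct sum inside $W$. Hence the $s$ largest of the $d$ numbers $\dim K_j$ have average at most $\kappa$. On the other hand, all $d$ of them have average at least $\kappa$, because $\dim K_j\ge l-b_j$ and $\sum_jb_j=dl/s$. As $s<d$, this forces $\dim K_j=\kappa$ for every $j\ne i$. The terms of $W$ that come from the columns of $I_s$ then already have total dimension $s\kappa$, so
\begin{equation}\label{eq:product}
W=K_{k+1}\times K_{k+2}\times\dots\times K_{k+s}.
\end{equation}

Let $j\in[k]\setminus\{i\}$. Since $K_jh_j\subseteq W$, \eqref{eq:product} gives $h_{u,j}K_j\subseteq K_{k+u}$ for all $u\in[s]$. Equality holds because the dimensions agree. Comparing $u=1$ with $u=2$, we obtain
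\begin{equation}\label{eq:same}
\rho_jK_{k+1}=K_{k+2},\qquad j\in[k]\setminus\{i\}.
\end{equation}
For column $i$, \eqref{eq:miss} and \eqref{eq:product} say that the $s$ subspaces $h_{u,i}^{-1}K_{k+u}$, $u\in[s]$, have zero intersection. Each has codimension $l/s$ in $E$, so any $s-1$ of them have nonzero intersection. No two of them can therefore coincide. For $u=1,2$ this means that
\begin{equation}\label{eq:different}
\rho_iK_{k+1}\ne K_{k+2}.
\end{equation}

Finally, let $E_i=\{x\in E:xK_{k+1}\subseteq K_{k+1}\}$. This set contains $F$ and is closed under sums and products, so it is a subfield of the finite field $E$. A nonzero $x$ lies in $E_i$ exactly when $xK_{k+1}=K_{k+1}$. Since $i\ne k$, \eqref{eq:same} gives $K_{k+2}=\rho_kK_{k+1}$. Substituting this into \eqref{eq:same} and \eqref{eq:different} shows that $\gamma_j\in E_i$ for $j\ne i$ and that $\gamma_i\notin E_i$.
\end{IEEEproof}

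\end{document}
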